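\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\De}{\Delta}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bs}{\bar\sigma}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\stab}{\stackrel{d_{st}}{\longrightarrow}}
\newcommand{\schw}{\stackrel{d}{\longrightarrow}}
\newcommand{\toop}{\stackrel{\PP}{\longrightarrow}}
\newcommand{\ucp}{\stackrel{\mbox{\tiny u.c.p.}}{\Longrightarrow}}
\newcommand{\qed}{\hfill$\Box$}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{Quadratic variation of Brownian semi-stationary processes with arbitrary intermittency}
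\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the fluctuations of the realised quadratic variation of a Brownian semi-stationary process whose weight function has finitely many singularities. The result holds on the whole time axis, for all singularity exponents and orders of differences, and for every adapted c\`adl\`ag intermittency process. It removes the four restrictions in the central limit theorem of G\"artner and Podolskij. In this generality the centering contains an oscillating term. We show that this term is negligible for semimartingale and rough Volterra intermittency, but not for every $1/2$-H\"older intermittency. It is negligible for every intermittency, outside a set of sampling steps of finite logarithmic measure, if and only if the smoothness parameter exceeds $-1/4$. Finally, we obtain a feasible central limit theorem for the ratio statistic that needs no knowledge of the singularity points.
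\end{abstract}

\section{Introduction}

Brownian semi-stationary ($\mathcal{BSS}$) processes were introduced by Barndorff-Nielsen and Schmiegel (see \cite{BS09}) to describe the velocity of a turbulent flow. They have the form
\[
X_t=\mu+\int_{-\infty}^t g(t-s)\sigma_s\,W(ds),
\]
with a deterministic weight function $g$, a white noise $W$ and a random intermittency $\sigma$. If $g(x)$ behaves like $x^\alpha$ at $0$ and is smooth elsewhere, then $X$ locally resembles a fractional Brownian motion with index $\alpha+1/2$. Power variations of such processes were analysed in \cite{BCP11,BCP13,CHPP13}.

G\"artner and Podolskij \cite{GP} allowed $g$ to behave like $|x-\theta_j|^{\alpha_j}$ at several points $0=\theta_0<\dots<\theta_l$. They proved that the normalised quadratic variation of the $k$-th order differences of $X$ converges to a convex combination of the integrals $\int_0^t\sigma^2_{s-\theta_j}ds$. Only the singularities with the smallest exponent $\alpha$ contribute. Their stable central limit theorem \cite[Theorem 3.3]{GP} has four restrictions:
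\begin{itemize}
\item[(R1)] $\sigma$ is H\"older continuous of an order larger than $1/2$;
\item[(R2)] time is confined to $[0,\min_j(\theta_j-\theta_{j-1})]$;
\item[(R3)] every exponent $\alpha_j\neq\alpha$ exceeds $\alpha+1/4$;
\item[(R4)] if $k=1$, all exponents are negative.
\end{itemize}
We know of no later improvement for several singularities. For one singularity and in related models, (R1) has been replaced by structural assumptions. The intermittency may have a semimartingale component \cite{C20,CDL}, be a smooth function of the observed solution of a stochastic heat equation \cite{C19}, or be a fractional Volterra process \cite{CHLRS}. Restriction (R4) already appears for one singularity in \cite{CHPP13}. In contrast, the central limit theorem for the quadratic variation of a continuous It\^o semimartingale needs no smoothness of the volatility \cite[Theorem 5.4.2]{JP}.

This paper describes the fluctuations when all four restrictions are dropped. The statement of \cite{GP} then becomes false, and Theorem \ref{main} gives the correct one. The centering is
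\[
\sum_{j=0}^l\De_n^{2\alpha_j}\int_0^t\phi_j(s/\De_n)\,\sigma^2_{s-\theta_j}\,ds,
\]
where $\De_n$ is the sampling step and the $\phi_j$ are explicit, non-constant periodic functions. For $\alpha<k-3/4$ the limit is mixed Gaussian. Its increments are correlated at the lags $\theta_m-\theta_j$, in a way that depends on the fractional parts of $(\theta_m-\theta_j)/\De_n$. For $k=1$ a logarithm enters at $\alpha=1/4$, and a non-central limit appears for $\alpha>1/4$. This trichotomy is classical for fractional Brownian motion \cite{BM83,T79,NNT}. As far as we know, the theorem is new even for $l=0$.

We then ask when $\phi_j$ may be replaced by its mean, which gives the centering used in the literature. Theorem \ref{suff} shows that this is possible for the usual intermittency models, including rough ones and those with jumps. Theorem \ref{sharp} treats arbitrary $\sigma$ and identifies $\alpha=-1/4$ as an exact threshold.

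The proof of Theorem \ref{main} writes the statistic as a double It\^o integral, approximates $\sigma$ in mean by step processes, and applies the fourth moment theorem \cite{NP05,PT05}. Approximations of this kind are familiar for semimartingales, see \cite{R80,JP}. The argument is specific to quadratic statistics, and we do not treat other powers.

Section 2 describes the model. Section 3 states the limit theorems, and Section 4 applies them to the estimation of $\alpha$. The proofs are in Section 5.

\section{The setting}

\subsection{Model}

Let $W$ be a white noise on $\R$, adapted to a filtration $(\F_t)_{t\in\R}$ on $(\Omega,\F,\PP)$, with $W(B)$ independent of $\F_t$ for $B\subset[t,\infty)$. Let $\sigma$ be adapted and c\`adl\`ag; it may depend on $W$. Let $g\in\mathbb L^2(\R)$ vanish on $(-\infty,0]$, and assume $\int_{-\infty}^tg(t-s)^2\sigma_s^2ds<\infty$ almost surely for each $t$. We observe
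\[
X_t=\mu+\int_{-\infty}^t g(t-s)\sigma_s\,W(ds)
\]
at the times $i\De_n$, where $\De_n\to0$. Following the notation of \cite{GP}, for $k\ge1$ and $v=1,2$ we put
\[
\De^{n,v}_{i,k}X=\sum_{r=0}^k(-1)^r\binom kr X_{(i-vr)\De_n},\qquad
QV(X,k,v\De_n)_t=\sum_{i=vk}^{[t/\De_n]}(\De^{n,v}_{i,k}X)^2,
\]
\[
\De_k^{n,v}g(x)=\sum_{r=0}^k(-1)^r\binom kr g(x-vr\De_n),\qquad \tau_k(v\De_n)=\|\De_k^{n,v}g\|.
\]
Here $\|\cdot\|$ is the $\mathbb L^2$-norm for Lebesgue measure, while $\|\cdot\|_p$ denotes the norm of $\mathbb L^p(\PP)$.

\subsection{Main assumptions}

Fix $0=\theta_0<\dots<\theta_l$ with $l\ge0$, exponents $\alpha_j\in(-\frac12,0)\cup(0,\frac12)$ and constants $c_j\ne0$. Put $p_0(x)=c_0x_+^{\alpha_0}$ and $p_j(x)=c_j|x|^{\alpha_j}$ for $j\ge1$.

\medskip\noindent
(A): For some $0<\delta<\frac12\min_j(\theta_j-\theta_{j-1})$ the following hold.
\begin{itemize}
\item[(i)] $g(\theta_j+x)=p_j(x)f_j(x)$ for $0<|x|<\delta$, where $f_j\in C^k((-\delta,\delta))$ and $f_j(0)=1$.
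\item[(ii)] $g\in C^k(\R\setminus\{\theta_0,\dots,\theta_l\})$ and $g^{(k)}\in\mathbb L^2((\theta_l+1,\infty))$.
\item[(iii)] $F_t=\int_{\theta_l+1}^\infty g^{(k)}(s)^2\sigma^2_{t-s}ds$ is almost surely locally integrable on $[0,\infty)$.
\end{itemize}
We write $\alpha=\min_j\alpha_j$ and $\A=\{j:\alpha_j=\alpha\}$.

\begin{rem}\rm
This is assumption (A) of \cite{GP}, except that (iii) is worded there as finiteness of each $F_t$. Condition (iii) concerns only the remote past. It is automatic if $g$ has compact support or if $\sup_{s\le0}\E[\sigma_s^2]<\infty$.

Some uniformity in $t$ is needed even for the law of large numbers. Indeed, add small narrow bumps at the points $3^n+k\De_n$ to a compactly supported $g$, and let $\sigma$ consist of tall narrow spikes at the points $-3^n$. For each $t$ only finitely many bumps meet a spike, so $F_t<\infty$. Yet the variance of $\De^{n,1}_{k,k}X$ can grow at any rate. \qed
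\end{rem}

\section{Limit theorems}

We write $\ucp$ for convergence in probability, uniformly on compact sets, and $\stab$ for $\F$-stable convergence in law in the Skorokhod space. All limit processes below are continuous.

\subsection{Central and non-central limit theorems}

Define
\begin{equation}\label{hdef}
h_j^v(x)=\sum_{r=0}^k(-1)^r\binom kr p_j(x-vr),\qquad \phi_j^v(x)=\sum_{i\in\Z}h_j^v(i-x)^2 .
\end{equation}
The function $\phi^v_j$ has period $1$ and mean $\|h_j^v\|^2=v^{2\alpha_j+1}\|h_j^1\|^2$. The centering and the rate are
\[
M_t^{n,v}=\sum_{j=0}^l\De_n^{2\alpha_j}\int_0^t\phi_j^v(s/\De_n)\sigma^2_{s-\theta_j}ds,\qquad
r_n=\begin{cases}\De_n^{2\alpha+1/2},&\alpha<k-\frac34,\\ \De_n\sqrt{\log(1/\De_n)},&k=1,\ \alpha=\frac14,\\ \De_n,&k=1,\ \alpha>\frac14.\end{cases}
\]
These three cases are exhaustive. We study $Z^n=(Z^{n,1},Z^{n,2})$, where
\[
Z^{n,v}_t=r_n^{-1}\big(QV(X,k,v\De_n)_t-M_t^{n,v}\big).
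\]
For a lag $d$ in the set $\mathcal D=\{\theta_m-\theta_j:\ j,m\in\A\}$ let
\begin{equation}\label{Rdef}
R_d^{vv'}(s,y)=\sum_{j,m\in\A:\ \theta_m-\theta_j=d}\sigma^2_{s-\theta_j}\int_\R h_j^v(x)h_m^{v'}(x+y)\,dx .
\end{equation}
When $k=1$ and $\alpha=1/4$, let $\widetilde R_d^{vv'}$ be the same expression with $vp_j'$ and $v'p_m'$ in place of $h_j^v$ and $h_m^{v'}$. Every sequence $(\De_n)$ has a subsequence that satisfies the following condition.

\medskip\noindent
(P): For each $d\in\mathcal D$, the sequence $d/\De_n$ has a limit $\eta_d$ in $\R/\Z$.

\begin{theo}\label{main}
Assume (A), and let $\sigma$ be any adapted c\`adl\`ag process.

\smallskip\noindent
(i) Let $\alpha<k-3/4$. Then $(Z^n)$ is tight in $\mathbb D^2([0,\infty))$. Under (P) we have $Z^n\stab L$, where $L$ is, conditionally on $\F$, a centered Gaussian process with covariance
\begin{equation}\label{Sigma}
\Sigma^{vv'}(t,t')=2\sum_{d\in\mathcal D}\int_0^t1_{[0,t']}(s+d)\sum_{y\in\Z-\eta_d}R_d^{vv'}(s,y)^2\,ds .
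\end{equation}
(ii) Let $k=1$ and $\alpha=1/4$. Then the same convergence holds without (P), with the inner sum in \eqref{Sigma} replaced by $\sum_{y=\pm1}\widetilde R_d^{vv'}(s,y)^2$.

\smallskip\noindent
(iii) Let $k=1$ and $\alpha>1/4$. Then $Z^{n,v}\ucp v^2L^*$, where
\[
L^*_t=2\int_{-\infty}^t\!\int_{-\infty}^sK_t(s,u)\sigma_uW(du)\,\sigma_sW(ds)+\int_{-\infty}^t\{\Psi(t-s)-\Psi(-s)\}\sigma_s^2ds .
\]
Here $K_t(s,u)=\int_0^tg'(r-s)g'(r-u)dr$, and $\Psi$ is the finite part primitive of $(g')^2$:
\[
\Psi(x)=\int_{-\infty}^x\Big\{g'(z)^2-\sum_{j=0}^lp_j'(z-\theta_j)^2\Big\}dz+\sum_{j=0}^lP_j(x-\theta_j),\qquad P_j(x)=\frac{xp_j'(x)^2}{2\alpha_j-1}.
\]
\end{theo}

\begin{rem}\label{short}\rm
If $t$ and $t'$ do not exceed the smallest positive element of $\mathcal D$, only $d=0$ contributes to \eqref{Sigma}. Hence (P) is not needed on that interval, and it is not needed at all if $|\A|=1$. Each process $\int\{p_j(t-s)-p_j(-s)\}W(ds)$ is a multiple of a fractional Brownian motion. So the term $d=0$ is, up to normalisation, the covariance found in \cite{GP}. \qed
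\end{rem}

\begin{rem}\rm
An arithmetic obstruction beyond the interval (R2) was pointed out in \cite[Remark 3.4]{GP}, where a theorem for integer distances is mentioned without statement or proof. Subsequences as in (P) were used for L\'evy driven moving averages in \cite{LP}.

Condition (P) cannot be omitted. Let $\sigma\equiv1$, $\A=\{j,m\}$ and $t>d=\theta_m-\theta_j>0$. Then $\Sigma^{11}(t,t)$ is a constant plus $4(t-d)S(-\eta_d)$, where $S(y)=\sum_{q\in\Z}R_d^{11}(0,q+y)^2$. The Fourier transform of $R_d^{11}(0,\cdot)$ is $|1-e^{\ii\xi}|^{2k}G(\xi)$, where $G(\xi)=\overline{G(-\xi)}=z\xi^{-2\alpha-2}$ for $\xi>0$, and $\mathrm{Re}\,z\neq0$ because $\alpha\ne0$. By symmetry and dominated convergence, the $N$-th Fourier coefficient of $S$ is
\[
\frac1\pi\int_{-\infty}^{\pi N}|1-e^{\ii\xi}|^{4k}G(\xi)G(2\pi N-\xi)d\xi\sim\frac{G(2\pi N)}\pi\int_\R|1-e^{\ii\xi}|^{4k}G(\xi)d\xi\ne0
\]
as $N\to\infty$. Thus $S$ is not constant. For $\De_n=1/n$ and irrational $d$, the variables $Z_t^{n,1}$ therefore do not converge in law. \qed
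\end{rem}

\subsection{The classical centering}

Put $\psi_j^v=\phi_j^v-\|h_j^v\|^2$. Replacing each $\phi^v_j$ by its mean changes the centering by the \emph{aliasing term}
\[
A_t^v(\De)=\sum_{j=0}^l\De^{2\alpha_j}\int_0^t\psi_j^v(s/\De)\sigma^2_{s-\theta_j}ds,\qquad \De=\De_n .
\]
It arises because the grid does not weight all times equally. In all three cases of Theorem \ref{main} it can be dropped under the following condition.

\medskip\noindent
(N): $\De_n^{-2\alpha-1/2}A^v(\De_n)\ucp0$ for $v=1,2$.

\medskip
To compare with \cite{GP}, let $c_*=\sum_{j\in\A}\|h_j^1\|^2$ and
\[
\pi_j^{n,v}=\frac{\De_n^{2\alpha_j}\|h_j^v\|^2}{\sum_m\De_n^{2\alpha_m}\|h_m^v\|^2},\qquad \pi_j=\lim_n\pi_j^{n,v}=\frac{\|h_j^1\|^2}{c_*}1_{j\in\A}.
\]

\begin{cor}\label{cor}
Assume (A), (P) and $\alpha<k-3/4$. If (N) holds, then on $\mathbb D^2([0,\infty))$
\[
\De_n^{-1/2}\Big(\frac{\De_n\,QV(X,k,v\De_n)_t}{\tau_k(v\De_n)^2}-\sum_{j=0}^l\pi_j^{n,v}\int_0^t\sigma^2_{s-\theta_j}ds\Big)_{v=1,2}\stab\Big(\frac{L_t^v}{v^{2\alpha+1}c_*}\Big)_{v=1,2}.
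\]
For deterministic $\sigma$, condition (N) is also necessary.
\end{cor}

We have $\pi_j^{n,v}-\pi_j=o(\De_n^{1/2})$ for all $j$ exactly when (R3) holds. So \cite[Theorem 3.3]{GP} is recovered from Corollary \ref{cor}, Remark \ref{short} and case (a) of the next result.

\begin{theo}\label{suff}
Condition (N) holds for every sequence $\De_n\to0$ if, on each interval $[-\theta_l,T]$, the process $\sigma^2$ is a finite sum of c\`adl\`ag processes $U$ of the following types:
\begin{itemize}
\item[(a)] $U$ has finite $p$-variation for some $1\le p<2$;
\item[(b)] $U$ is a semimartingale in some filtration;
\item[(c)] $U$ is adapted to some filtration $(\mathcal G_t)$, $\E[\sup_tU_t^2]<\infty$, and for some $\gamma>1/2$
\begin{equation}\label{mix}
\big\|\E[U_t-U_s\,|\,\mathcal G_u]\big\|_2\le C\Big(\frac{t-s}{t-u}\Big)^\gamma,\qquad u\le s<t .
\end{equation}
\end{itemize}
\end{theo}

\begin{rem}\rm
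Case (c) covers rough intermittency of any index $H\in(0,1/2)$. Let $U_t=\int_{-\theta_l}^t(t-r)^{H-1/2}(b_rdr+b_r'dB_r)$, where $b,b'$ are predictable with locally bounded moments of all orders, and the Brownian motion $B$ may be correlated with $W$. The drift part satisfies \eqref{mix} with $\gamma=H+1/2$. By It\^o's isometry the other part satisfies it with $\gamma=1-H$. If $b=0$ and $b'=1$, then $\E[e^{U_t}|\mathcal G_u]=\exp\{\E[U_t|\mathcal G_u]+(t-u)^{2H}/(4H)\}$, so $e^U$ satisfies \eqref{mix} too. \qed
\end{rem}

For arbitrary $\sigma$ the sampling steps matter. We call a Borel set $\mathcal E\subset(0,1)$ \emph{thin} if $\int_{\mathcal E}d\De/\De<\infty$.

\begin{theo}\label{sharp}
Let $g$ satisfy (A)(i) and (A)(ii).
\begin{itemize}
\item[(i)] For every sequence $\De_n\to0$ there is a deterministic, bounded, positive and $1/2$-H\"older continuous $\sigma$ for which (N) fails.
\item[(ii)] If $\alpha>-1/4$, then for every c\`adl\`ag process $\sigma$ there is a deterministic thin set $\mathcal E$ such that (N) holds for every sequence $\De_n\to0$ outside $\mathcal E$.
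\item[(iii)] If $\alpha\le-1/4$, there is a deterministic, bounded, positive and continuous $\sigma$ for which no such set exists.
\end{itemize}
\end{theo}

By (i), the exponent $1/2$ in (R1) is optimal on the H\"older scale for the classical centering. By (ii) and the Borel--Cantelli lemma, if $\alpha>-1/4$ then any given $\sigma$ satisfies (N) along $\De_n=c2^{-n}$ for almost every $c>0$. This range includes the value $\alpha=-1/6$ predicted by Kolmogorov's law of turbulence.

\section{The ratio statistic}

Fix $t>0$ and abbreviate $QV_v=QV(X,k,v\De_n)_t$. The usual estimator of the smoothness parameter is
\[
\widehat\alpha_n=\tfrac12\big(\log_2(QV_2/QV_1)-1\big).
\]
The feasible central limit theorem in \cite[Theorem 4.2]{GP} requires $t<\min_j(\theta_j-\theta_{j-1})$, and hence some knowledge of the singularities. For larger $t$ the unknown lags $d\neq0$ enter the variance. We detect them by thresholding, a device familiar from covariance estimation \cite{BL08}.

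Split $\mathcal I=\{2k,\dots,[t/\De_n]\}$ into consecutive blocks $B$ of length $m_n=[\De_n^{-1/2}]$, discarding an incomplete last block. For $q\in\Z$ with $B+q\subset\mathcal I$ put
\[
\widehat R_B^{vv'}(q)=\frac1{m_n}\sum_{i\in B}\De_{i,k}^{n,v}X\,\De_{i+q,k}^{n,v'}X,
\]
and define
\[
\widehat V_n=2m_n\sum_{v,v'=1}^2\frac{(-1)^{v+v'}}{QV_v\,QV_{v'}}\sum_{B,q}\widehat R_B^{vv'}(q)^2\,1\big\{|\widehat R_B^{vv'}(q)|>\De_n^{6/5}QV_1\big\}.
\]

\begin{theo}\label{ratio}
Assume (A), (N), (R3) and $\alpha<k-1$; the last condition is automatic for $k\ge2$. Let $t>0$ be such that $Q_t=\sum_{j\in\A}\|h_j^1\|^2\int_0^t\sigma^2_{s-\theta_j}ds>0$ almost surely. Then $\PP(\widehat V_n>0)\to1$ and, whether or not (P) holds,
\[
2\log(2)\,\widehat V_n^{-1/2}(\widehat\alpha_n-\alpha)\schw\mathcal N(0,1).
\]
\end{theo}

Here (R3) serves only to make the bias of $\widehat\alpha_n$ negligible.

\section{Proofs}

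We write $\De=\De_n$, $\br x=1+|x|$ and $\theta_*=\theta_l+1$. The constant $C$ may change from line to line. We fix a horizon $T$, consider indices $vk\le i\le T/\De$, and drop the superscript $v$ when it plays no role.

\subsection{Some preliminaries}

Truncating $\sigma$ on $[-\theta_*,T]$ at the levels $\pm N$ changes nothing on the event $\{\sup_{[-\theta_*,T]}|\sigma|\le N\}$. In the proofs of Theorems \ref{main} and \ref{ratio} we may therefore assume that $\bs=\sigma1_{[-\theta_*,T)}$ is bounded by a constant.

Cut $[-1,T+\theta_*]$ at the midpoints $(\theta_{j-1}+\theta_j)/2$ into intervals $I_j\ni\theta_j$, and put
\[
u_j^v(x)=\De^{-\alpha_j}(1_{I_j}\De_k^{n,v}g)(\theta_j+\De x),\qquad w(x)=\mathrm{dist}(x,\Z)^{\min(\alpha,0)} .
\]
The function $w$ is even, periodic and locally square integrable.

\begin{lem}\label{kernel}
For small $\De$ and $x\notin\Z$,
\begin{align}
|h_j(x)|+|u_j(x)|&\le Cw(x)\br x^{\alpha_j-k},\label{k1}\\
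|u_j(x)-h_j(x)|&\le C\min(1,\De\br x)\,w(x)\br x^{\alpha_j-k}.\label{k2}
\end{align}
\end{lem}
\textit{Proof.} We estimate $k$-th differences term by term for $|x|\le4k$, and by the $k$-th derivative for $|x|>4k$. This gives the bound on $h_j$.

By (A) we may extend $f_j$ as a $C^k$ function so that $g(\theta_j+\cdot)=p_jf_j$ on a neighbourhood of the closure of $I_j-\theta_j$. If $\theta_j+\De x\in I_j$, then $\De|x|\le C$, and $u_j-h_j$ is the $k$-th difference of $p_j(x)\{f_j(\De x)-1\}$. This function is $O(\De)$ for bounded $x$. By Leibniz' rule its $k$-th derivative is $O(\De|x|^{\alpha_j-k+1})$. If $\theta_j+\De x\notin I_j$, then $u_j(x)=0$ and $\De|x|\ge1/C$. This proves \eqref{k2}, and \eqref{k1} follows. \qed

\medskip
Put $\kappa=\min(k-\alpha,7/8)$ and $\beta=2\kappa-1\in(0,1)$. In cases (i), (ii) and (iii) of Theorem \ref{main} we have $\beta>1/2$, $\beta=1/2$ and $\beta=1-2\alpha<1/2$, respectively. Let $\bar u_j=\De^{\alpha_j-\alpha}u_j$. Since $\De\br x\le C$ on the support of $u_j$, Lemma \ref{kernel} gives, for some $\epsilon>0$,
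\begin{equation}\label{ubar}
|\bar u_j(x)|\le Cw(x)\br x^{-\kappa},\qquad|\bar u_j(x)-1_{j\in\A}h_j(x)|\le C\min(1,\De\br x)^\epsilon w(x)\br x^{-\kappa}.
\end{equation}
In particular $\bar u_j\to1_{j\in\A}h_j$ in $\mathbb L^2(\R)$. Define
\[
a_i^v(s)=\De^{-1/2}\sum_{j=0}^l\bar u_j^v\Big(i-\frac{s+\theta_j}\De\Big),\qquad Y_i^v=\int a_i^v\bs\,dW,\qquad\Gamma_{i,i'}^{vv'}=\int a_i^va_{i'}^{v'}\bs^2ds .
\]
Then
\begin{equation}\label{split}
\De_{i,k}^{n,v}X=\De^{\alpha+1/2}Y_i^v+x_i^v,\qquad x_i^v=\int_{-\infty}^{-\theta_*}\De_k^{n,v}g(i\De-s)\sigma_sW(ds),
\end{equation}
and a change of variables gives
\begin{equation}\label{Gamma}
\Gamma_{i,i+q}^{vv'}=\sum_{j,m}\int\bar u_j^v(x)\,\bar u_m^{v'}\Big(x+q-\frac{\theta_m-\theta_j}\De\Big)\bs^2_{(i-x)\De-\theta_j}dx .
\end{equation}
As $1/2<\kappa<1$, we have
\begin{equation}\label{conv}
\sum_{i\in\Z}\br{i-x}^{-\kappa}\br{i-x'}^{-\kappa}\le C\br{x-x'}^{-\beta}.
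\end{equation}
We combine this with \eqref{ubar} and the Cauchy--Schwarz inequality on each unit interval to get
\begin{equation}\label{rho}
\int|a_i^va_{i+q}^{v'}|\,ds\le C\rho_n(q),\qquad\rho_n(q)=\sum_{j,m}\Big\langle q-\frac{\theta_m-\theta_j}\De\Big\rangle^{-\beta}.
\end{equation}
By Schur's test, the Gram matrix of $(a_i^v)_i$ has operator norm at most $C\De^{\beta-1}$.

Next, let $\varepsilon_n=\De^{2\alpha+1}/r_n$, $\nu_n=\varepsilon_n\De^{\beta-1}$ and
\[
K_t^{n,v}=\varepsilon_n\sum_{i=vk}^{[t/\De]}a_i^v\otimes a_i^v .
\]
In all three cases $\varepsilon_n^2\sum_{|q|\le C/\De}\br q^{-2\beta}=O(\De)$. Moreover, $\nu_n\to0$ in cases (i) and (ii), while $\nu_n=1$ in case (iii). From \eqref{rho} and the bound on the Gram matrix we obtain, for $t'\le t$,
\begin{equation}\label{Knorm}
\|K_t^{n}-K_{t'}^{n}\|^2\le C\De([t/\De]-[t'/\De]),\qquad\|K_t^{n}\|_{\rm op}\le C\nu_n .
\end{equation}
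The kernels are supported in a fixed compact set, and \eqref{ubar} and \eqref{conv} give
\begin{equation}\label{Kpoint}
|K_t^{n}(s,u)|\le\frac{C\varepsilon_n}\De\sum_{j,m}w\Big(\frac{s+\theta_j}\De\Big)w\Big(\frac{u+\theta_m}\De\Big)\Big\langle\frac{s+\theta_j-u-\theta_m}\De\Big\rangle^{-\beta}.
\end{equation}
Squaring and integrating, we find
\begin{equation}\label{marg}
\int K_t^{n}(s,u)^2du\le C\sum_jw\Big(\frac{s+\theta_j}\De\Big)^2 .
\end{equation}
By periodicity, the functions on the right are uniformly integrable on $[-\theta_*,T]$ as $n$ varies. This fact will replace all smoothness assumptions on $\sigma$.

For a symmetric $K\in\mathbb L^2(\R^2)$ and a bounded adapted c\`adl\`ag process $\varsigma$ vanishing outside $[-\theta_*,T)$, put
\[
J(K;\varsigma)=2\int\!\!\int_{u<s}K(s,u)\,\varsigma_uW(du)\,\varsigma_sW(ds).
\]
If $\widetilde\otimes$ denotes the symmetrised tensor product, It\^o's formula gives
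\begin{equation}\label{ito}
Y_i^vY_{i'}^{v'}=\Gamma_{i,i'}^{vv'}+J(a_i^v\,\widetilde\otimes\,a_{i'}^{v'};\bs).
\end{equation}

\begin{lem}\label{double}
For $p\ge2$, with constants that depend on the bounds for $\varsigma$ and $\varsigma'$,
\[
\|J(K;\varsigma)\|_p\le C_p\|K\|,\qquad\|J(K;\varsigma)-J(K;\varsigma')\|_2^2\le C\iint K(s,u)^2\|\varsigma_s-\varsigma_s'\|_4^2\,du\,ds .
\]
\end{lem}
\textit{Proof.} The first bound follows from two applications of the Burkholder and Minkowski inequalities. For the second, write $\varsigma_u\varsigma_s-\varsigma_u'\varsigma_s'=\varsigma_u(\varsigma_s-\varsigma_s')+(\varsigma_u-\varsigma_u')\varsigma_s'$. For the first term use It\^o's isometry, the Cauchy--Schwarz inequality and the bound $\|\int^sK(s,u)\varsigma_uW(du)\|_4^2\le C\int K(s,u)^2du$. For the second term use the isometry twice and the symmetry of $K$. \qed

\begin{lem}\label{cov}
In case (i) under (P), and in case (ii), we have for every c\`adl\`ag path $\sigma$ and $t,t'\le T$
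\[
2\varepsilon_n^2\sum_{i\le t/\De}\ \sum_{i'\le t'/\De}(\Gamma_{i,i'}^{vv'})^2\longrightarrow\Sigma^{vv'}(t,t').
\]
\end{lem}
\textit{Proof.} Let $s\in(0,T)$ be such that $\sigma$ is continuous at all points $s-\theta_j$, and let $i\De\to s$. Let $d$ be any difference of two singularity points, with the convention $R_d=\widetilde R_d=0$ for $d\notin\mathcal D$. For integers $q=q_n$ put $y_n=q-d/\De$. We claim that
\begin{align}
\Gamma_{i,i+q}^{vv'}-R_d^{vv'}(s,y_n)&\to0&&\text{if $y_n$ is bounded,}\label{loc1}\\
|y_n|^{1/2}\Gamma_{i,i+q}^{vv'}&\to\widetilde R_d^{vv'}(s,\pm1)&&\text{in case (ii), if $y_n\to\pm\infty$ and $\De y_n\to0$.}\label{loc2}
\end{align}
The terms of \eqref{Gamma} with $\theta_m-\theta_j\neq d$ are $O(\De^\beta)$, so they do not contribute. For the other terms, \eqref{loc1} follows from the $\mathbb L^2$-convergence of $\bar u_j$. To get \eqref{loc2}, substitute $x=|y_n|z$. By \eqref{ubar}, $|y_n|^{3/4}\bar u_j^v(|y_n|z)$ is bounded by $C|z|^{-3/4}$ and tends to $1_{j\in\A}vp_j'(z)$ for $z\ne0$. Since $|z|^{-3/4}|z\pm1|^{-3/4}$ is integrable, dominated convergence applies.

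Now write $\De\sum_i$ as an integral over $s$. By \eqref{rho}, the integrand $\De^{-1}\varepsilon_n^2\sum_{i'}(\Gamma_{i,i'}^{vv'})^2$ is bounded, so it suffices to find its limit for almost every $s$.

In case (i), the lags $q$ at distance more than $N$ from all points $d/\De$ contribute $O(N^{1-2\beta})$. To the other lags we apply \eqref{loc1} and (P), and then we let $N\to\infty$.

In case (ii), put $N=\log(1/\De)$. The lags whose distance from the nearest $d/\De$ lies outside $[N,1/(N\De)]$ contribute $O(N^{-1}\log N)$. On the other lags \eqref{loc2} holds uniformly, and the sum of $|y_n|^{-1}$ on each side of $d/\De$ is asymptotic to $N$.

In both cases the constraint on $i'$ turns into $1_{[0,t']}(s+d)$, provided $s+d\notin\{0,t'\}$. \qed

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}

The intervals $I_j$ are disjoint. Therefore \eqref{split} and \eqref{ito} give the exact decomposition
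\begin{equation}\label{dec}
Z_t^{n,v}=J(K_t^{n,v};\bs)+r_n^{-1}\sum_{j=0}^l\{D_j'(t)+D_j''(t)\}+S_t'+2S_t'',
\end{equation}
where, with all sums taken over $vk\le i\le t/\De$,
\begin{align*}
D_j'(t)&=\De^{2\alpha_j}\int\{u_j(x)^2-h_j(x)^2\}\,\De\sum_i\bs^2_{(i-x)\De-\theta_j}\,dx,\\
D_j''(t)&=\De^{2\alpha_j}\int\Big\{\sum_ih_j(i-s/\De)^2-1_{[0,t]}(s)\phi_j(s/\De)\Big\}\bs^2_{s-\theta_j}\,ds,\\
S_t'&=r_n^{-1}\sum_ix_i^2,\qquad S_t''=r_n^{-1}\De^{\alpha+1/2}\sum_ix_iY_i .
\end{align*}
Steps 1--4 prove (i) and (ii), and Step 5 proves (iii).

\medskip\noindent
\textit{Step 1: the terms $D_j'$ and $D_j''$.} In $D_j''$ we expand $\phi_j$ and substitute $x=i-s/\De$. The number of $i\in\Z$ that satisfy exactly one of the conditions $vk\le i\le t/\De$ and $0\le i-x\le t/\De$ is at most $C\min(\br x,1/\De)$. Together with Lemma \ref{kernel} this gives, uniformly in $t\le T$,
\begin{equation}\label{Dbound}
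|D_j'|+|D_j''|\le C\De^{2\alpha_j}\int\min(1,\De\br x)w(x)^2\br x^{2\alpha_j-2k}dx\le C(\De^{2\alpha_j+1}+\De^{2k-1}).
\end{equation}
The last step uses $k-\alpha_j\ne1$. The bound is $o(r_n)$ in cases (i) and (ii).

\medskip\noindent
\textit{Step 2: the remote past.} For $s<-\theta_*$, the integral form of a $k$-th difference and the Cauchy--Schwarz inequality give
\begin{equation}\label{tail}
\De_k^{n,v}g(i\De-s)^2\le C\De^{2k-1}\int_{(i-vk)\De}^{i\De}g^{(k)}(r-s)^2dr .
\end{equation}
Hence the quadratic variations of the integrals $x_i$ add up to at most $C\De^{2k-1}\int_0^TF_rdr$. Lenglart's inequality and (A)(iii) yield
\begin{equation}\label{xi}
\sum_ix_i^2=O_\PP(\De^{2k-1}).
\end{equation}
So $S_T'\toop0$ in cases (i) and (ii).

The $x_i$ are $\F_{-\theta_*}$-measurable. Burkholder's inequality and the bound on the Gram matrix give
\[
\E[|S_t''-S_{t'}''|^4\,|\,\F_{-\theta_*}]\le C\nu_n^2(S_t'-S_{t'}')^2 .
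\]
By the maximal inequality \cite[Theorem 10.2]{Bil}, such a bound for all increments implies
\begin{equation}\label{max}
\PP\Big(\sup_{r\in[t',t]}|S_r''-S_{t'}''|>\epsilon\,\Big|\,\F_{-\theta_*}\Big)\le C\epsilon^{-4}\nu_n^2(S_t'-S_{t'}')^2 .
\end{equation}
Thus $S''\ucp0$ in cases (i) and (ii).

\medskip\noindent
\textit{Step 3: tightness and approximation.} By Lemma \ref{double} and \eqref{Knorm},
\[
\E|J(K_t^{n};\bs)-J(K_{t'}^{n};\bs)|^4\le C(\De[t/\De]-\De[t'/\De])^2 .
\]
So in all three cases these processes are tight, with continuous limit points.

Divide $[-\theta_*,T)$ into $N$ equal half-open intervals $E_r$. Let $\xi_r$ be the value of $\sigma$ at the left endpoint of $E_r$, and put $\sigma^N=\sum_r\xi_r1_{E_r}$. As $N\to\infty$, the bounded functions $s\mapsto\|\sigma_s^N-\bs_s\|_4$ tend to $0$ in Lebesgue measure. Lemma \ref{double} and the uniform integrability in \eqref{marg} give
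\[
\lim_{N\to\infty}\limsup_{n\to\infty}\|J(K_t^{n};\bs)-J(K_t^{n};\sigma^N)\|_2=0 .
\]
By dominated convergence, the covariance $\Sigma$ computed from $\sigma^N$ tends to the one computed from $\sigma$. It therefore suffices to prove stable convergence of the finite dimensional distributions for $\sigma^N$, with $N$ fixed.

\medskip\noindent
\textit{Step 4: step processes.} Let $\mathbb I_2$ denote the double Wiener--It\^o integral. By \eqref{ito} applied to $\sigma^N$,
\[
J(K_t^{n,v};\sigma^N)=\sum_{r,r'}\xi_r\xi_{r'}\,\mathbb I_2(K_t^{n,v}1_{E_r\times E_{r'}}).
\]
Let $\Xi_n$ be the vector of these Wiener--It\^o integrals, for all $r,r',v$ and finitely many $t$. By \eqref{Knorm}, their symmetrised kernels $f$ are bounded in $\mathbb L^2$ and satisfy $\|f\otimes_1f\|\le\|f\|_{\rm op}\|f\|\le C\nu_n\to0$.

We use the following result of \cite{NP05,PT05}. A vector of single and double Wiener--It\^o integrals is asymptotically Gaussian if its covariance matrix converges and $\|f\otimes_1f\|\to0$ for each kernel $f$ of a double integral.

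Pass to a subsequence along which the covariance of $\Xi_n$ converges. Single and double integrals are uncorrelated. So $\Xi_n$ converges jointly with any finite family of Wiener integrals, to a Gaussian vector independent of that family. Since $\Xi_n$ is a function of $W$, the convergence is $\F$-stable, with a limit independent of $\F$.

Consequently the variables $J(K_t^{n,v};\sigma^N)$ converge stably to a conditionally centered Gaussian vector. Its conditional covariance is the limit of the covariances obtained by treating the $\xi_r$ as constants. For deterministic intermittency the $Y_i^v$ are Gaussian, and these covariances equal $2\varepsilon_n^2\sum_{i,i'}(\Gamma_{i,i'}^{vv'})^2$. Lemma \ref{cov} identifies the limit as $\Sigma$, whatever the subsequence. This proves (i) and (ii).

\medskip\noindent
\textit{Step 5: case (iii).} Now $k=1$, $w\equiv1$ and $r_n=\De$. We find the limit of each term in \eqref{dec}. Put $G^n(r,s)=\De^{-1}\De_1^{n,v}g(i\De-s)$ for $r\in((i-1)\De,i\De]$ and $v\le i\le T/\De$, and $G^n(r,s)=0$ for other $r$. Then $G^n(r,s)\to vg'(r-s)$ for $r\in(0,T)$, unless $r-s$ is a singularity point. By \eqref{ubar},
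\begin{equation}\label{Gn}
|G^n(r,s)|\le C\sum_j|r-s-\theta_j|^{\alpha-1},\qquad s\in[-\theta_*,T].
\end{equation}

\textit{The double integral.} On $[-\theta_*,T]^2$ we have $K_t^{n,v}(s,u)=\int_0^{\De[t/\De]}G^n(r,s)G^n(r,u)dr$. By \eqref{Gn}, this tends to $v^2K_t(s,u)$ almost everywhere. By \eqref{Kpoint} it is dominated by $C\sum_{j,m}|s+\theta_j-u-\theta_m|^{-\beta}$, which is square integrable because $\beta<1/2$. Lemma \ref{double} and tightness give $J(K_t^{n,v};\bs)\ucp v^2J(K_t;\bs)$.

\textit{The terms $D_j'$.} Let $t_n\to t$ and substitute $z=\theta_j+\De x$. Then
\[
\De^{-1}\sum_jD_j'(t_n)=\int_{-T}^{T+\theta_*}e_n(z)\,\De\sum_{i\le t_n/\De}\bs^2_{i\De-z}\,dz,\qquad e_n(z)=\sum_j\De^{2\alpha_j-2}(u_j^2-h_j^2)\Big(\frac{z-\theta_j}\De\Big).
\]
Lemma \ref{kernel} gives $|e_n(z)|\le C\sum_j|z-\theta_j|^{2\alpha_j-1}$. Moreover $e_n\to v^2e$ almost everywhere, where $e(z)=g'(z)^2-\sum_jp_j'(z-\theta_j)^2$. So the limit is $v^2\int\bs_s^2\int_{-s}^{t-s}e(z)dz\,ds$.

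\textit{The terms $D_j''$.} The expression in braces in $D_j''(t_n)$, multiplied by $\De^{2\alpha_j-1}$, is bounded by the uniformly integrable function $C(|s|^{2\alpha_j-1}+|t_n-s|^{2\alpha_j-1})$. As a Riemann sum it tends to
\[
v^2\int_0^tp_j'(r-s)^2dr\quad\text{for }s\notin[0,t],\qquad-v^2\int_{\R\setminus[0,t]}p_j'(r-s)^2dr\quad\text{for }s\in(0,t).
\]
Both limits equal $v^2\{P_j(t-s)-P_j(-s)\}$. Since $t_n\to t$ was arbitrary, $\De^{-1}\sum_j(D_j'+D_j'')$ converges uniformly on $[0,T]$ to $v^2\int\{\Psi(t-s)-\Psi(-s)\}\bs_s^2ds$. Note that $\Psi=0$ on $(-\infty,0)$.

\textit{The remote past.} By (A)(iii), the $\mathbb L^2([0,T])$-valued stochastic integrals
\[
N^n=\int_{-\infty}^{-\theta_*}G^n(\cdot,s)\sigma_sW(ds),\qquad N=\int_{-\infty}^{-\theta_*}g'(\cdot-s)\sigma_sW(ds)
\]
exist. By \eqref{tail} and dominated convergence, $\|N^n-vN\|\toop0$. Hence $S_t'=\int_0^{\De[t/\De]}(N_r^n)^2dr\ucp v^2\int_0^tN_r^2dr$. Next,
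\[
S_t''=\int_{-\theta_*}^T\Big(\int_0^{\De[t/\De]}N_r^nG^n(r,s)dr\Big)\sigma_sW(ds).
\]
By \eqref{Gn}, Young's inequality and dominated convergence, the inner integral converges in $\mathbb L^2(ds)$, in probability, to $v^2\int_0^tN_rg'(r-s)dr$. So $S_t''$ converges in probability for each $t$. Summing \eqref{max} over a fine partition of $[0,T]$ shows that the convergence is uniform.

The limit of $2S_t''$ is the part of $v^2L_t^*$ with $u<-\theta_*\le s$. By It\^o's formula in $\mathbb L^2([0,t])$, the limit of $S'_t$ is the part of both integrals in $v^2L_t^*$ with $s<-\theta_*$. Adding all the limits proves (iii). \qed

\medskip\noindent
\textit{Proof of Corollary \ref{cor}.} The integral estimate in \eqref{Dbound} and (A)(ii) give
\[
\De^{-1}\tau_k(v\De)^2=\sum_j\De^{2\alpha_j}\|h_j^v\|^2+O(\De^{2\alpha+1}+\De^{2k-1}),
\]
and the error is $o(r_n)$. So the statistic in the corollary equals
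\[
\frac{1+o(1)}{v^{2\alpha+1}c_*}\big(Z^{n,v}+r_n^{-1}A^v(\De)\big)+o_\PP(1),
\]
uniformly on compact sets. Sufficiency of (N) follows from Theorem \ref{main}. If $\sigma$ is deterministic, so is $r_n^{-1}A^v(\De)$. A deterministic shift leaves the continuous limit of $Z^{n,v}$ unchanged only if it tends to $0$ locally uniformly. \qed

\subsection{Proof of Theorem \ref{suff}}

Let $\psi$ be $1$-periodic and locally integrable, with mean zero. After a time shift it suffices to prove $\sup_{t\le T}|\int_0^t\psi(s/\De)U_sds|=o_\PP(\De^{1/2})$.

In case (b), the primitive $\bar\psi(x)=\int_0^x\psi$ is bounded. Integration by parts gives
\[
\int_0^t\psi(s/\De)U_sds=\De\bar\psi(t/\De)U_t-\De\int_0^t\bar\psi(s/\De)dU_s ,
\]
which is $O_\PP(\De)$ uniformly in $t\le T$.

In the other cases, an incomplete last period contributes $O_\PP(\De)$. The $i$-th complete period contributes
\[
\zeta_i=\int_{i\De}^{(i+1)\De}\psi(s/\De)(U_s-U_{i\De})ds,\qquad|\zeta_i|\le C\De\,\mathrm{osc}_i,
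\]
where $\mathrm{osc}_i$ is the oscillation of $U$ on that period. In case (a), H\"older's inequality gives $\sum_i|\zeta_i|=O_\PP(\De^{1/p})$.

In case (c), dominated convergence gives $\De\sum_i\E[\mathrm{osc}_i^2]\to0$, because $U$ is c\`adl\`ag. So $\sum_i\|\zeta_i\|_2^2=o(\De)$. We now argue as in McLeish's inequality for mixingales \cite{M75}. Let $\E_i=\E[\,\cdot\,|\mathcal G_{i\De}]$ for $i\ge0$, and $\E_i=0$ for $i<0$. Then
\[
\zeta_i=\sum_{r\ge0}\zeta_{i,r},\qquad\zeta_{i,r}=\E_{i+2-2^r}\zeta_i-\E_{i+2-2^{r+1}}\zeta_i,
\]
and \eqref{mix} gives $\|\zeta_{i,r}\|_2\le\min(\|\zeta_i\|_2,C\De2^{-r\gamma})$. For fixed $r$, the partial sums of $\zeta_{i,r}$ over a residue class modulo $2^r$ form a martingale, starting from the first $i$ with $i+2\ge2^r$. By the Doob and Cauchy--Schwarz inequalities,
\[
\De^{-1/2}\Big\|\max_N\Big|\sum_{i\le N}\zeta_{i,r}\Big|\Big\|_2\le2^{1+r/2}\Big(\De^{-1}\sum_i\|\zeta_{i,r}\|_2^2\Big)^{1/2}.
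\]
The right side tends to $0$ for each $r$ and is at most $C2^{r(1/2-\gamma)}$. Its sum over $r$ therefore tends to $0$. \qed

\subsection{Proof of Theorem \ref{sharp}}

We first describe $\psi=\psi_j^v$. For $|x|<1$, the term $p_j(i-vr-x)$ in $h_j^v(i-x)$ is singular only if $i=vr$. Since $\sum_r\binom kr^2=\binom{2k}k$, we obtain
\[
\phi_j^v(x)=\binom{2k}kp_j(-x)^2+p_j(-x)w_1(x)+w_2(x),\qquad w_1,w_2\in C^\infty((-1,1)).
\]
As $\alpha_j\ne0$ and $2\alpha_j<1$, it follows that $\psi$ is not constant. The Fourier transforms of $(-x)_+^a$ and $|x|^a$ now give, as $m\to+\infty$,
\begin{equation}\label{fourier}
\widehat\psi_m:=\int_0^1\psi(x)e^{2\pi\ii mx}dx=b_jm^{-1-2\alpha_j}+O(m^{-1-\alpha_j}).
\end{equation}
Here $b_0$ is a positive multiple of $e^{-\ii\pi(\alpha_0+1/2)}$. For $j\ge1$, $b_j$ is a positive multiple of $\cos(\pi(\alpha_j+1/2))$.

\medskip\noindent
\textit{Proof of (ii).} The Carleson--Hunt theorem (see \cite[Chapter 6]{Gra}) states that
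\[
\mathcal Cf(\lambda)=\sup_{t>0}\Big|\int_0^tf(s)e^{-2\pi\ii\lambda s}ds\Big|\quad\text{satisfies}\quad\|\mathcal Cf\|\le C\|f\|.
\]
It is a standard tool for series of dilated functions; see for instance \cite{ABS}. Let $f$ be bounded and supported in $[0,T]$. The Fej\'er means of $\psi$ converge in $\mathbb L^1$, so
\[
\sup_t\Big|\int_0^t\psi(\lambda s)f(s)ds\Big|\le\sum_{m\ne0}|\widehat\psi_m|\,\mathcal Cf(m\lambda).
\]
The $\mathbb L^2(d\lambda)$-norm of the right side is at most $C\|f\|\sum_{m\neq0}|m|^{-1/2}|\widehat\psi_m|$. By \eqref{fourier}, this series converges when $\alpha_j>-1/4$. For integers $T,N\ge1$ put
\[
\Phi_{T,N}(\De)=\sum_{v=1}^2\E\Big[\sup_{t\le T}|\De^{-2\alpha-1/2}A_t^v(\De)|^2\,1\Big\{\sup_{[-\theta_l,T]}|\sigma|\le N\Big\}\Big].
\]
Taking $\lambda=1/\De$ and $f(s)=\sigma^2_{s-\theta_j}1_{[0,T]}(s)$, we get $\int_0^1\Phi_{T,N}(\De)\,d\De/\De<\infty$.

Let $\Phi$ be a combination of all $\Phi_{T,N}$, with positive coefficients so small that $\Phi$ is integrable for $d\De/\De$. There is a positive function $\epsilon(\De)$, tending to $0$ as $\De\to0$, such that $\Phi/\epsilon$ is still integrable. Then $\mathcal E=\{\Phi>\epsilon\}$ is thin. Outside $\mathcal E$ every $\Phi_{T,N}(\De)$ tends to $0$ as $\De\to0$, which gives (N). \qed

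\medskip
For the counterexamples, fix $j\in\A$ and $\psi=\psi_j^1$. Take $\sigma_s^2=2+f(s+\theta_j)$, where $f$ is supported in $(0,\delta)$ and $|f|\le1$. Up to time $\delta$ only the $j$-th singularity sees $f$, so
\[
\De^{-2\alpha-1/2}A_\delta^1(\De)=\T f(1/\De)+O(\De^{1/2}),\qquad\T f(\lambda)=\lambda^{1/2}\int\psi(\lambda s)f(s)ds .
\]
For smooth $f$, integration by parts gives $\T f(\lambda)\to0$ as $\lambda\to\infty$. Fix a non-zero $\chi\in C_c^\infty((0,\delta))$ with $0\le\chi\le1$.

\medskip\noindent
\textit{Proof of (i).} Choose a smooth $1$-periodic $P$ with $\int_0^1\psi P\ne0$, and let $f_\lambda(s)=\lambda^{-1/2}\chi(s)P(\lambda s)$. Then $\T f_\lambda(\lambda)\to\int\chi\int_0^1\psi P\neq0$. Put $f=\sum_rf_{\lambda_r}$, where $(\lambda_r)$ is a rapidly growing subsequence of $(1/\De_n)$. Since
\[
|f(s)-f(s')|\le C\sum_r\lambda_r^{-1/2}\min(1,\lambda_r|s-s'|)\le C|s-s'|^{1/2},
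\]
$\sigma$ is $1/2$-H\"older continuous. In $\T f(\lambda_r)$, the terms with $r'>r$ contribute $O((\lambda_r/\lambda_{r+1})^{1/2})$. The terms with $r'<r$ are smooth, so they contribute at most $1/r$ if $\lambda_r$ is chosen large enough. Hence $\T f(\lambda_r)$ has a non-zero limit. \qed

\medskip\noindent
\textit{Proof of (iii).} Let $e_\tau(s)=\chi(s)s^{\ii\tau}$ and $\lambda=\tau/(2\pi y)$, where $y$ ranges over a compact subset of $(0,\infty)$. Then
\[
\T e_\tau(\lambda)=\lambda^{1/2}\sum_{m\ne0}\widehat\psi_m\int\chi(s)e^{\ii\tau(\log s-ms/y)}ds .
\]
For negative or large $m$ the integral is $O((\tau m)^{-2})$, by integration by parts. For the finitely many other $m$, the method of stationary phase shows that it equals
\[
\sqrt{2\pi/\tau}\;(y/m)\chi(y/m)\,e^{\ii\tau(\log(y/m)-1)-\ii\pi/4}+O(1/\tau),
\]
uniformly in $y$.

By Dirichlet's theorem on simultaneous approximation, there is a sequence $\tau\to\infty$ along which $m^{\ii\tau}\to1$ for every integer $m\ge1$. We apply the last formula with $(q\tau,qy)$ in place of $(\tau,y)$, which leaves $\lambda$ unchanged. Along our sequence this gives, for each integer $q\ge1$,
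\[
\T e_{q\tau}(\lambda)=e^{\ii q\vartheta}\Theta(qy)+o(1),\qquad\vartheta=\tau(\log y-1),
\]
where
\[
\Theta(y)=e^{-\ii\pi/4}y^{-1/2}\sum_{m\ge1}\widehat\psi_m\frac ym\chi\Big(\frac ym\Big).
\]
By \eqref{fourier}, as $y\to\infty$, $\Theta(y)$ is asymptotic to a positive multiple of $e^{-\ii\pi/4}b_jy^{-1/2-2\alpha}$. Because $\alpha\le-1/4$, the power of $y$ is non-negative, and the argument of $e^{-\ii\pi/4}b_j$ lies in $[-\pi/2,-\pi/4]$. So there are $c,y_0>0$ with
\[
\mathrm{Im}(e^{\ii x}\Theta(y))\le-c\qquad\text{for }y\ge y_0,\ |x|\le\pi/8 .
\]

Now consider
\[
f_{Q,\tau}(s)=\mathrm{Im}\sum_{q=1}^Q\frac{e_{q\tau}(s)}q=\chi(s)\sum_{q=1}^Q\frac{\sin(q\tau\log s)}q .
\]
These functions are bounded by an absolute constant $C_0$. If $y\in[y_0,y_0e^{16Q}]$ and $\mathrm{dist}(\vartheta,2\pi\Z)\le\pi/(8Q)$, then $\T f_{Q,\tau}(\lambda)\le-c\log Q+o(1)$. The corresponding values of $\lambda$ form a compact set. As $\tau\to\infty$, this set moves to infinity and its measure for $d\lambda/\lambda$ tends to $2$. On the other hand, $\T f_{Q,\tau}\to0$ uniformly on each fixed compact subset of $(0,\infty)$. This follows from the Riemann--Lebesgue lemma and the continuity of $\lambda\mapsto\psi(\lambda\,\cdot)$ in $\mathbb L^1((0,\delta))$.

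We can therefore choose inductively functions $f_r=f_{Q_r,\tau_r}$ and disjoint compact sets $\Lambda_r\subset(r,\infty)$, each of logarithmic measure at least $1$, such that on $\Lambda_r$
\[
|\T f_r|\ge4^r,\qquad|\T f_{r'}|\le1\quad\text{for all }r'\ne r .
\]
The function $f=C_0^{-1}\sum_{r\ge1}2^{-r}f_r$ is continuous and satisfies $|\T f|\ge(2^r-1)/C_0$ on $\Lambda_r$. No thin set contains $\{1/\lambda:\lambda\in\Lambda_r\}$ for all large $r$. So outside any thin set there is a sequence $\De_n\to0$ along which (N) fails. \qed

\subsection{Proof of Theorem \ref{ratio}}

It suffices to treat subsequences that satisfy (P). By (N) and (R3),
\[
\De^{-2\alpha}QV_v=v^{2\alpha+1}Q_t+\De^{1/2}Z_t^{n,v}+o_\PP(\De^{1/2}).
\]
Put $z_v=(-1)^vv^{-2\alpha-1}$ and $V=\sum_{v,v'}z_vz_{v'}\Sigma^{vv'}(t,t)$. By Theorem \ref{main}, $2\log(2)\De^{-1/2}(\widehat\alpha_n-\alpha)$ converges stably to a centered mixed normal variable with conditional variance $V/Q_t^2$. It remains to show that $\widehat V_n/\De\toop V/Q_t^2$ and that $V>0$.

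\medskip\noindent
\textit{Consistency.} Let $\bar R_B(q)=\De^{-2\alpha-1}\widehat R_B^{vv'}(q)$ and $\bar\Gamma_B(q)=m_n^{-1}\sum_{i\in B}\Gamma_{i,i+q}^{vv'}$. In these units the threshold is $\varrho_n=\De^{1/5}(Q_t+o_\PP(1))$.

By \eqref{rho}, the kernel $m_n^{-1}\sum_{i\in B}a_i^v\otimes a_{i+q}^{v'}$ has norm $O(m_n^{-1/2})=O(\De^{1/4})$. By Lemma \ref{double}, its double integral is $O(\De^{1/4})$ in every $\mathbb L^p(\PP)$. There are $O(\De^{-2})$ pairs $(B,q)$, so the maximum of these integrals is $O_\PP(\De^{1/4-\epsilon})$ for every $\epsilon>0$. Likewise $\max_i|Y_i|=O_\PP(\De^{-\epsilon})$. Finally, $\De^{-2\alpha-1}\sum_ix_i^2\toop0$ by \eqref{xi}, since $\alpha<k-1$. From \eqref{split}, \eqref{ito} and the Cauchy--Schwarz inequality we conclude that
\[
\max_{B,q}|\bar R_B(q)-\bar\Gamma_B(q)|=O_\PP(\De^{1/4-\epsilon}).
\]
With probability tending to one, this maximum is below $\varrho_n/2$. On that event, $\bar R_B(q)1\{|\bar R_B(q)|>\varrho_n\}$ differs from $\bar\Gamma_B(q)$ by at most $2\varrho_n$, and its modulus is at most $2|\bar\Gamma_B(q)|\le C\rho_n(q)$. Since $m_n\De\to0$, relation \eqref{loc1} also holds for the block averages. The dominated convergence argument of Lemma \ref{cov} now gives
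\[
2m_n\De\sum_{B,q}\bar R_B(q)^2\,1\{|\bar R_B(q)|>\varrho_n\}\toop\Sigma^{vv'}(t,t).
\]
This proves $\widehat V_n/\De\toop V/Q_t^2$.

\medskip\noindent
\textit{Positivity.} Fix a path of $\sigma$ and put $H_n(s,u)=\sum_vz_vK_t^{n,v}(s,u)\bs_s\bs_u$. Lemma \ref{cov} gives $V=\lim_n2\|H_n\|^2$. For $\chi\in C_c(\R)$, the functions $\De^{-1/2}\chi((s-u)/\De)$ are bounded in $\mathbb L^2([-\theta_*,T]^2)$. By the substitution in \eqref{Gamma} and the argument for \eqref{loc1}, their inner products with $H_n$ tend to
\[
\int\chi(y)\Upsilon(y)dy,\qquad\Upsilon(y)=\sum_vz_v\int_0^tR_0^{vv}(s,y)ds .
\]
So $V=0$ would force $\Upsilon=0$. But the Fourier transform of $\Upsilon$ is
\[
\big(2^{-2\alpha-1}|1+e^{\ii\xi}|^{2k}-1\big)\sum_{j\in\A}|\widehat{h_j^1}(\xi)|^2\int_0^t\sigma^2_{s-\theta_j}ds,
\]
which does not vanish identically when $Q_t>0$. Hence $V>0$. \qed

\begin{thebibliography}{99}\small

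\bibitem{ABS} C. Aistleitner, I. Berkes and K. Seip: GCD sums from Poisson integrals and systems of dilated functions. arXiv:1210.0741.

\bibitem{BCP11} O.E. Barndorff-Nielsen, J.M. Corcuera and M. Podolskij (2011): Multipower variation for Brownian semistationary processes. \textit{Bernoulli} 17, 1159--1194.

\bibitem{BCP13} O.E. Barndorff-Nielsen, J.M. Corcuera and M. Podolskij (2013): Limit theorems for functionals of higher order differences of Brownian semi-stationary processes. In \textit{Prokhorov and Contemporary Probability Theory}, Springer.

\bibitem{BS09} O.E. Barndorff-Nielsen and J. Schmiegel (2009): Brownian semistationary processes and volatility/intermittency. In \textit{Advanced Financial Modelling}, de Gruyter.

\bibitem{BL08} P.J. Bickel and E. Levina (2008): Covariance regularization by thresholding. \textit{Ann. Statist.} 36, 2577--2604.

\bibitem{Bil} P. Billingsley (1999): \textit{Convergence of Probability Measures}, 2nd edition. Wiley.

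\bibitem{BM83} P. Breuer and P. Major (1983): Central limit theorems for non-linear functionals of Gaussian fields. \textit{J. Multivariate Anal.} 13, 425--441.

\bibitem{C20} C. Chong (2020): High-frequency analysis of parabolic stochastic PDEs. \textit{Ann. Statist.} 48, 1143--1167.

\bibitem{C19} C. Chong: High-frequency analysis of parabolic stochastic PDEs with multiplicative noise. arXiv:1908.04145.

\bibitem{CDL} C. Chong, T. Delerue and G. Li: When frictions are fractional: rough noise in high-frequency data. arXiv:2106.16149.

\bibitem{CHLRS} C. Chong, M. Hoffmann, Y. Liu, M. Rosenbaum and G. Szymanski: Statistical inference for rough volatility: central limit theorems. arXiv:2210.01216.

\bibitem{CHPP13} J.M. Corcuera, E. Hedevang, M.S. Pakkanen and M. Podolskij (2013): Asymptotic theory for Brownian semi-stationary processes with application to turbulence. \textit{Stochastic Process. Appl.} 123, 2552--2574.

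\bibitem{GP} K. G\"artner and M. Podolskij: On non-standard limits of Brownian semi-stationary processes. \textit{Stochastic Process. Appl.} 125, 653--677; arXiv:1403.6484.

\bibitem{Gra} L. Grafakos (2014): \textit{Modern Fourier Analysis}, 3rd edition. Springer.

\bibitem{JP} J. Jacod and P. Protter (2012): \textit{Discretization of Processes}. Springer.

\bibitem{LP} M.M. Ljungdahl and M. Podolskij: A limit theorem for a class of stationary increments L\'evy moving average process with multiple singularities. arXiv:1803.01017.

\bibitem{M75} D.L. McLeish (1975): A maximal inequality and dependent strong laws. \textit{Ann. Probab.} 3, 829--839.

\bibitem{NNT} I. Nourdin, D. Nualart and C.A. Tudor (2010): Central and non-central limit theorems for weighted power variations of fractional Brownian motion. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} 46, 1055--1079.

\bibitem{NP05} D. Nualart and G. Peccati (2005): Central limit theorems for sequences of multiple stochastic integrals. \textit{Ann. Probab.} 33, 177--193.

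\bibitem{PT05} G. Peccati and C.A. Tudor (2005): Gaussian limits for vector-valued multiple stochastic integrals. \textit{S\'eminaire de Probabilit\'es} XXXVIII, 247--262.

\bibitem{R80} H. Rootz\'en (1980): Limit distributions for the error in approximations of stochastic integrals. \textit{Ann. Probab.} 8, 241--251.

\bibitem{T79} M.S. Taqqu (1979): Convergence of integrated processes of arbitrary Hermite rank. \textit{Z. Wahrsch. Verw. Gebiete} 50, 53--83.

\end{thebibliography}

\end{document}
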